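\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Superharmonicity of the first eigenfunction]
{A Short Proof that the First Eigenfunction of the Symmetric Stable Process is Superharmonic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba\~nuelos and DeBlassie showed that if $\alpha=2/m$ for an integer $m>2$, then the symmetric $\alpha$-stable process in a bounded Lipschitz domain has a superharmonic first eigenfunction. We deduce this in a few lines from Dynkin's formula, with no assumption on the boundary. One more elementary step gives superharmonicity for every $\alpha\in(0,2)$, which De Nitti, Fern\'andez-Real, Grube and Prasad recently proved using complete Bernstein functions.
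\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix $d\geq 1$ and $0<\alpha<2$. Throughout, $X_t$ is the symmetric $\alpha$-stable process in $\R^d$, that is, the L\'evy process with right-continuous paths for which
\begin{equation}\label{eq1.1}
\E_x\,e^{i\xi\cdot X_t}=e^{i\xi\cdot x}\,e^{-t|\xi|^\alpha},\qquad t\geq0,\quad x,\xi\in\R^d.
\end{equation}
The subscript $x$ indicates the starting point.

By a theorem of Brascamp and Lieb \cite{BraLie}, the first eigenfunction of Brownian motion in a bounded convex domain is log-concave. Ba\~nuelos, Kulczycki and M\'endez-Hern\'andez \cite{BanKulMen} asked what remains of this for $X_t$, and conjectured that on an interval the first eigenfunction is concave. In higher dimensions the corresponding property is superharmonicity. For bounded Lipschitz domains it was proved by Ba\~nuelos and Kulczycki \cite[Theorem 4.7]{BanKul} when $\alpha=1$, and by Ba\~nuelos and DeBlassie \cite[Theorem 1.1]{BanDeb} when $\alpha=2/m$ with $m>2$ an integer. Ka{\ss}mann and Silvestre \cite{KasSil} gave an analytic proof for these exponents in bounded $C^{1,1}$ open sets. Abatangelo and Jarohs \cite{AbaJar} treated balls for $1<\alpha<2$ and $d\leq 11$ with computer assistance. Finally, De Nitti, Fern\'andez-Real, Grube and Prasad \cite{DFGP} settled the problem for all $\alpha$ and all open sets. The purpose of this note is to give a simpler proof of the theorem of \cite{BanDeb}.

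To state the result, let $D\subseteq\R^d$ be a nonempty open set of finite volume, let $\tau=\inf\{t\geq0:X_t\notin D\}$, and put
\[
P^D_tg(x)=\E_x[g(X_t);\,\tau>t],\qquad x\in D,\quad t>0.
\]
These operators are compact and self-adjoint on $L^2(D)$. Their first eigenfunction $\varphi_1$ is positive, bounded and continuous on $D$, and
\begin{equation}\label{eq1.2}
P^D_t\varphi_1=e^{-\lambda_1t}\varphi_1,\qquad t>0,
\end{equation}
with $\lambda_1>0$; see \cite{BanKul} for this standard background. The following theorem contains \cite[Theorem 1.1]{BanDeb}.

\begin{thm}\label{thm1.1}
Let $\alpha=2/m$ for an integer $m\geq2$, and let $D\subseteq\R^d$ be a nonempty open set of finite volume, for example a bounded Lipschitz domain. Then $\varphi_1\in C^\infty(D)$ and
\[
\Delta\varphi_1<-\lambda_1^m\varphi_1<0\quad\text{on $D$}.
\]
\end{thm}

The whole proof is in Sections \ref{sec2} and \ref{sec3}. The idea is that, for a nonnegative $f\in C_c^\infty(D)$, Dynkin's formula shows the numbers
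\[
\lambda_1^{-k}\int_D\varphi_1\,(-\Delta)^{k\alpha/2}f\,dx,\qquad k=0,1,\dots,m,
\]
to be nondecreasing in $k$. We then compare the first of them with the last. If $2/\alpha$ is not an integer, the same chain can be started at a fractional value of $k$. This is done in Section \ref{sec4}, which is not needed for Theorem \ref{thm1.1}, and it recovers the following part of \cite[Theorem 1.1]{DFGP}.

\begin{thm}\label{thm1.2}
Let $0<\alpha<2$, and let $D\subseteq\R^d$ be a nonempty open set of finite volume. Then $\Delta\varphi_1\leq-\lambda_1^{2/\alpha}\varphi_1$ in the sense of distributions on $D$. In particular, the continuous function $\varphi_1$ is superharmonic, and it is concave if $D$ is an interval.
\end{thm}

\begin{remark}
Reaching $-\Delta$ by iterating $(-\Delta)^{\alpha/2}$ is the idea of \cite{KasSil}, and it appears in \cite{BanDeb} in the form of $m$ time derivatives. The earlier proofs work with the defect $\lambda_1\varphi_1-(-\Delta)^{\alpha/2}\varphi_1$ on all of $\R^d$, and so must first understand it across $\partial D$. In \cite{KasSil} the boundary is assumed to be $C^{1,1}$, which does not cover Lipschitz domains. The proof in \cite{BanDeb} imports results on Lipschitz domains from earlier papers, and then finds limits of time derivatives from the series for the density of the stable subordinator. In \cite{DFGP} a truncation argument in the fractional Sobolev space shows that the defect is a positive measure. A complete Bernstein function of $-\Delta$ is then applied to this measure and expanded in Bessel potentials; for $\alpha=2/m$ that function is the finite sum of \cite{KasSil}.

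Here the fractional operators act only on a smooth test function. Thus no boundary estimates, energy spaces, subordinator densities or Bernstein functions are needed, and the sign comes from the fact that $X_\tau\notin D$. For the ball, the identity behind Lemma \ref{lem2.1} was computed from the Green and Poisson kernels in \cite[proof of Lemma 2.1]{AbaJar}. Our contribution is to obtain each step of the iteration directly from Dynkin's formula, in any $D$, and to start the iteration for general $\alpha$ by the argument of Lemma \ref{lem4.1}. Only the proofs are claimed to be new: both theorems follow from \cite{DFGP}, which also covers more general sets and operators.
\end{remark}

\section{Preliminaries}\label{sec2}

We use three textbook facts.

\begin{enumerate}
\item[(i)] \emph{Dynkin's formula} \cite[Section III.10]{RogWil}. Write $P_tg(x)=\E_xg(X_t)$. Suppose that $g$ is continuous and vanishes at infinity, and that $(P_tg-g)/t$ converges uniformly to a function $\mathcal{A}g$ as $t\to0^+$. Then, for any initial distribution and any stopping time $T$ of finite mean,
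\[
\E\,g(X_T)-\E\,g(X_0)=\E\int_0^T\mathcal{A}g(X_t)\,dt.
\]
\item[(ii)] \emph{The kernel of the fractional Laplacian} \cite[Proposition 3.3]{DPV}. For $0<\beta<2$ there is $c_{d,\beta}>0$ such that the Fourier multiplier with symbol $|\xi|^\beta$ acts on $f\in C_c^\infty(\R^d)$ by
\[
(-\Delta)^{\beta/2}f(y)=c_{d,\beta}\,\mathrm{p.v.}\!\int_{\R^d}\frac{f(y)-f(x)}{|x-y|^{d+\beta}}\,dx.
\]
\item[(iii)] \emph{Weyl's lemma} \cite[Theorem 8.12 and its Corollary]{Rud}. If $u$ is continuous on $D$, $c$ is a constant, and the distribution $\Delta u+cu$ belongs to $C^\infty(D)$, then $u\in C^\infty(D)$.
\end{enumerate}

From now on we write $\varphi=\varphi_1$ and $\lambda=\lambda_1$, and normalize so that $\int_D\varphi\,dx=1$. We start the process with density $\varphi$, its quasi-stationary distribution \cite{ColMarSan}, so that $\E=\int_D\varphi(x)\,\E_x\,dx$. By \eqref{eq1.2} and the symmetry of $P_t^D$, every bounded Borel function $g$ satisfies
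\begin{equation}\label{eq2.1}
\E[g(X_t);\,\tau>t]=\int_D\varphi\,P^D_tg\,dx=e^{-\lambda t}\int_D\varphi\,g\,dx.
\end{equation}
Taking $g=1$ shows that $\E\tau=1/\lambda<\infty$. Also $X_\tau\in D^c$, because $D^c$ is closed and the paths are right-continuous.

For real $f\in C_c^\infty(D)$ and $p\geq0$, let $\widehat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$ and define
\begin{equation}\label{eq2.2}
f_p(x)=(-\Delta)^{p\alpha/2}f(x)=\frac1{(2\pi)^{d}}\int_{\R^d}e^{i\xi\cdot x}\,|\xi|^{p\alpha}\,\widehat f(\xi)\,d\xi,
\qquad I_p=\lambda^{-p}\int_D\varphi\,f_p\,dx.
\end{equation}
Thus $f_0=f$ and $f_{2/\alpha}=-\Delta f$. Since $\widehat f$ decreases rapidly, each $f_p$ is continuous and vanishes at infinity. Since $f=0$ on $D^c$, fact (ii) gives
\begin{equation}\label{eq2.3}
f_p(y)=-c_{d,p\alpha}\int_D\frac{f(x)}{|x-y|^{d+p\alpha}}\,dx,\qquad y\in D^c,\quad 0<p<2/\alpha.
\end{equation}

\begin{lem}\label{lem2.1}
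For every $p\geq0$,
\[
I_{p+1}-I_p=-\lambda^{-p}\,\E f_p(X_\tau).
\]
In particular, $I_1=I_0$.
\end{lem}

\begin{proof}
By \eqref{eq1.1}, applying $P_t$ to $f_p$ inserts the factor $e^{-t|\xi|^\alpha}$ in the Fourier integral \eqref{eq2.2}. By dominated convergence, $(P_tf_p-f_p)/t\to-f_{p+1}$ uniformly as $t\to0^+$. Dynkin's formula and \eqref{eq2.1} therefore give
\[
\E f_p(X_\tau)-\int_D\varphi\,f_p\,dx=-\int_0^\infty\E[f_{p+1}(X_t);\,\tau>t]\,dt=-\frac1\lambda\int_D\varphi\,f_{p+1}\,dx.
\]
Now multiply by $-\lambda^{-p}$. The last assertion holds because $f(X_\tau)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm1.1}}\label{sec3}

Let $\alpha=2/m$ and $f\in C_c^\infty(D)$, so that $f_m=-\Delta f$. Summing Lemma \ref{lem2.1} over $p=0,\dots,m-1$ and then using \eqref{eq2.3}, we get
\begin{equation}\label{eq3.1}
\int_D\varphi\,(-\Delta f-\lambda^mf)\,dx=\lambda^m(I_m-I_0)=-\sum_{k=1}^{m-1}\lambda^{m-k}\,\E f_k(X_\tau)=\int_D h\,f\,dx,
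\end{equation}
where
\[
h(x)=\sum_{k=1}^{m-1}\lambda^{m-k}\,c_{d,k\alpha}\,\E\,|x-X_\tau|^{-d-k\alpha}>0,\qquad x\in D.
\]
For $x$ in a compact set $K\subset D$ we have $|x-X_\tau|\geq\operatorname{dist}(K,D^c)>0$. Hence $|x-X_\tau|^{-d-k\alpha}$ and each of its $x$-derivatives are bounded on $K$ by nonrandom constants. This justifies Fubini's theorem in the last step of \eqref{eq3.1}, and it shows that $h\in C^\infty(D)$.

Identity \eqref{eq3.1} says that
\[
-\Delta\varphi=\lambda^m\varphi+h
\]
as distributions on $D$. By (iii), $\varphi\in C^\infty(D)$, so the equation holds at every point of $D$. As $h>0$ and $\varphi>0$, the theorem follows.\hfill$\square$

\section{Proof of Theorem \ref{thm1.2}}\label{sec4}

In this section $\alpha\in(0,2)$ is arbitrary and $f\in C_c^\infty(D)$ is nonnegative. By Lemma \ref{lem2.1} and \eqref{eq2.3},
\begin{equation}\label{eq4.1}
I_{p+1}\geq I_p,\qquad 0<p<2/\alpha.
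\end{equation}
The next lemma, proved below, provides a starting point from which unit steps lead to $2/\alpha$.

\begin{lem}\label{lem4.1}
If $1\leq q<2$, then $I_q\geq I_0$.
\end{lem}

Granting the lemma, write $2/\alpha=q+n$, where $1\leq q<2$ and $n\geq0$ is an integer. Applying \eqref{eq4.1} $n$ times, we find
\[
-\lambda^{-2/\alpha}\int_D\varphi\,\Delta f\,dx=I_{q+n}\geq I_q\geq I_0=\int_D\varphi\,f\,dx,
\]
which is the inequality of Theorem \ref{thm1.2}.\hfill$\square$

\bigskip
\noindent{\bf Proof of Lemma \ref{lem4.1}}. Since $I_1=I_0$, we may assume $1<q<2$. We use the classical formula
\begin{equation}\label{eq4.2}
w^q=C_q\int_0^\infty\left(e^{-tw}-1+tw\right)\frac{dt}{t^{1+q}},\qquad w\geq0,
\end{equation}
familiar from the theory of fractional powers of generators (compare \cite{Bal}). It holds with a constant $C_q>0$, because the integral is finite and positive at $w=1$ and homogeneous of degree $q$ in $w$.

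Insert \eqref{eq4.2}, with $w=|\xi|^\alpha$, into the definition \eqref{eq2.2} of $f_q$. The integrand in \eqref{eq4.2} is nonnegative, and both $\varphi$ and $|\xi|^{q\alpha}\widehat f$ are integrable, so Fubini's theorem gives
\[
\lambda^qI_q=C_q\int_0^\infty\left(\int_D\varphi\,(P_tf-f+tf_1)\,dx\right)\frac{dt}{t^{1+q}}.
\]
By Lemma \ref{lem2.1}, $\int_D\varphi f_1\,dx=\lambda I_0$. By \eqref{eq2.1} and $f\geq0$,
\[
\int_D\varphi\,P_tf\,dx=\E f(X_t)\geq\E[f(X_t);\,\tau>t]=e^{-\lambda t}I_0.
\]
Using \eqref{eq4.2} once more, now with $w=\lambda$, we conclude that
\[
\lambda^qI_q\geq I_0\,C_q\int_0^\infty\left(e^{-\lambda t}-1+\lambda t\right)\frac{dt}{t^{1+q}}=\lambda^qI_0,
\]
and the lemma is proved.\hfill$\square$

\end{document}
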